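\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[The non-linear Roth theorem for all but a few dilates]{The non-linear Roth theorem below the exponent $5/6$ for all but a few dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite field of odd order $q$, let $0\le\eps\le 1/2$, and let $T$ be any set of at least $q^\eps$ nonzero elements. We show that every $A\subset F$ with $|A|\ge C_\eps q^{5/6-c\eps}$ has a dilate $tA$, $t\in T$, containing a progression $(x,x+y,x+y^2)$ with $y\ne0$. Here $c>0$ is absolute, and $c=1/90$ works in prime fields. The case $\eps=0$ is a theorem of Lewko. We also find the optimal exponent at which almost every dilate contains a progression. It is $2/3$ for general finite fields and $1/2$ for prime fields.
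\end{abstract}

\maketitle

\section{Introduction}
Throughout, $F_q$ is a finite field of odd characteristic $p$, and $q$ is large. A \emph{quadratic progression} is a triple $(x,x+y,x+y^2)$ with $y\neq0$. For $t\neq0$, the dilate $tA$ contains one exactly when $A$ contains a triple $(x,x+y,x+ty^2)$ with $y\ne0$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $0\le\eps\le\frac12$ there is a constant $C_\eps$ such that, whenever $T\subset F_q^\times$ and $A\subset F_q$ satisfy
$$|T|\ge q^{\eps},\qquad |A|\ge C_\eps\, q^{\frac56-c\eps},$$
the set $tA$ contains a quadratic progression for some $t\in T$. If $q$ is prime, one may take $c=\frac1{90}$.
\end{theorem}

Earlier work concerns the case $T=\{1\}$. Bourgain and Chang \cite{BC} obtained the exponent $\frac{14}{15}$ in prime fields, and Peluse \cite{P} obtained power savings for general pairs of independent polynomials. The exponent was lowered to $\frac{11}{12}$ by Dong, Li and Sawin \cite{DLS}, to $\frac78$ by Kavrut and Wu \cite{KW}, and to $\frac56$, for all odd $q$, by Lewko \cite{L}. Lewko's theorem is the case $\eps=0$ above.

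Let $\mathcal E(A)$ be the set of $t\in F_q^\times$ for which $tA$ has no quadratic progression. Lewko's theorem says that $\mathcal E(A)$ is empty when $|A|\ge Cq^{5/6}$, and says nothing about smaller sets. Theorem \ref{thm:main} gives $|\mathcal E(A)|<q^\eps$ for sets that are smaller by a power of $q$. Thus in a prime field we may choose $1\le t\le\lceil p^\eps\rceil$. If $A$ is invariant under a multiplicative subgroup of order at least $q^\eps$, we obtain a progression in $A$ itself.

One would like to remove the exceptional dilates altogether and to reach the exponent $\frac23$ suggested by the examples in \cite{L}. We do not achieve this: for $T=\{1\}$ and arbitrary $A$, our exponent is still $\frac56$. We do obtain the optimal exponents for almost all dilates.

\begin{theorem}\label{thm:almost}
Let $A\subset F_q$ with $|A|=\alpha q>0$. Then $|\mathcal E(A)|\le C\alpha^{-3}$. If $q$ is prime, then $|\mathcal E(A)|\le C\alpha^{-2}\log(2/\alpha)$.
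\end{theorem}

Hence $|\mathcal E(A)|=o(q)$ when $|A|/q^{2/3}\to\infty$, and in prime fields when $|A|/(p\log p)^{1/2}\to\infty$. Section \ref{sec:examples} shows that neither exponent can be lowered.

Theorem \ref{thm:main} comes from an estimate for a family of bilinear averages. We write $e(x)=\exp(2\pi i\Tr_{F_q/F_p}(x)/p)$, and $\E$ for an average over $F_q$. We put
$$\|f\|_2=(\E|f|^2)^{1/2},\qquad \widehat f(\xi)=\E_xf(x)e(-x\xi).$$
The $\ell^1$ and $\ell^2$ norms use counting measure, so $\|f\|_2=\|\widehat f\|_{\ell^2}$. The letter $\chi$ denotes a multiplicative character and $\chi_0$ the trivial one, and all of them vanish at $0$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $\eps$ and on an integer $k$ introduced below, but on nothing else. For $t\ne0$ let
$$\mathcal B_t(f_1,f_2)(z):=\E_y\, f_1(z-ty^2)f_2(z-ty^2+y).$$

\begin{theorem}\label{thm:bilinear}
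There is an absolute constant $0<\kappa\le\frac1{60}$ such that the following holds. If $0\le\eps\le\frac12$, if $T\subset F_q^\times$ has $|T|\ge q^\eps$, and if $\|f_1\|_\infty\le q^{1/8}\|f_1\|_2$, then
$$\Big(\frac1{|T|}\sum_{t\in T}\big\|\mathcal B_t(f_1,f_2)-\E[f_1]\E[f_2]\big\|_2^2\Big)^{1/2}\lesssim q^{-\frac14-\kappa\eps}\|f_1\|_2\|f_2\|_2 .$$
If $q$ is prime, one may take $\kappa=\frac1{60}$ and omit the condition on $\|f_1\|_\infty$.
\end{theorem}

\begin{lemma}\label{lem:reduce}
Theorem \ref{thm:bilinear} implies Theorem \ref{thm:main} with $c=\frac23\kappa$.
\end{lemma}

\begin{proof}
Put $f=1_A$, $|A|=\alpha q$ and $\delta=\frac14+\kappa\eps$. The hypothesis reads $\alpha\ge C_\eps q^{-2\delta/3}$. In particular $\alpha\ge q^{-1/4}$, so $\|f\|_\infty\le q^{1/8}\|f\|_2$. Hence some $t\in T$ has $\|\mathcal B_t(f,f)-\alpha^2\|_2\lesssim q^{-\delta}\alpha$. For this $t$,
$$\E_{x,y}f(x)f(x+y)f(x+ty^2)=\E[f\,\mathcal B_t(f,f)]\ge\alpha^3-O(q^{-\delta}\alpha^{3/2})\ge\tfrac12\alpha^3$$
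if $C_\eps$ is large. This exceeds $\alpha/q$, which is the contribution of $y=0$.
\end{proof}

\section{Acknowledgments and sources of ideas}
Slicing the squared norm by a frequency difference follows \cite{DLS}. Diagonalizing the slices by multiplicative characters is the key step of \cite{L}, where it is credited to a suggestion of ChatGPT. We apply it to a different adjoint of the averaging operator, for which the same characters diagonalize the slices for every $t$.

Section \ref{sec:moment} uses Xu's idea \cite{Xu} of deducing a stratification from moment bounds, together with the Goursat--Kolchin--Ribet method of Katz \cite{K}. It is modelled on the work of Fouvry, Kowalski, Michel and Sawin \cite{FKMS}, who combine these tools for a different family of sums. The treatment of collinear triples in Section \ref{sec:almost} follows \cite{MPRRS}. Lewko's recent incidence theorem \cite{LST} is used only for the statements specific to prime fields. This paper was written by an AI system.

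\section{Reduction to four estimates}\label{sec:reduction}

We begin the proof of Theorem \ref{thm:bilinear}. Put $\varphi=\widehat f_1$ and $\psi=\widehat f_2$. The Fourier coefficient of $\mathcal B_t(f_1,f_2)$ at $n$ is
$$\sum_\eta\varphi(n-\eta)\psi(\eta)\,\E_ye(\eta y-tny^2).$$
For $n=0$ this equals $\E[f_1]\E[f_2]$. For $n\ne0$ the average in $y$ is $q^{-1/2}e(\eta^2/4tn)$, up to a unimodular factor independent of $\eta$. Therefore $\|\mathcal B_t(f_1,f_2)-\E[f_1]\E[f_2]\|_2^2=q^{-1}Q_t(\varphi,\psi)$, where
$$Q_t(\varphi,\psi):=\sum_{n\ne0}\Big|\sum_\eta\varphi(n-\eta)\psi(\eta)e\Big(\frac{\eta^2}{4tn}\Big)\Big|^2 .$$
Let $N(\varphi,\psi)=(|T|^{-1}\sum_{t\in T}Q_t(\varphi,\psi))^{1/2}$. This is a seminorm in each argument, and Young's inequality gives
\begin{equation}\label{eq:young}
N(\varphi,\psi)\le\min\big(\|\varphi\|_{\ell^1}\|\psi\|_{\ell^2},\ \|\varphi\|_{\ell^2}\|\psi\|_{\ell^1}\big).
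\end{equation}
Normalize $\|f_1\|_2=\|f_2\|_2=1$. We must show that $N(\varphi,\psi)\lesssim q^{1/4-\kappa\eps}$.

The next computation applies to any $\varphi,\psi$ of $\ell^2$ norm at most $1$. Expand the square, write the two values of $\eta$ as $y\pm h$, and put $x=n-y$. This gives
$$Q_t=\sum_h\sum_{x+y\ne0}\varphi(x-h)\overline{\varphi(x+h)}\,\psi(y+h)\overline{\psi(y-h)}\;e\Big(\frac ht\cdot\frac{y}{x+y}\Big).$$
By Cauchy--Schwarz, the terms with $h=0$, $x=0$ or $y=0$ contribute $O(1)$. In the remaining terms the phase depends on $x$ and $y$ only through their ratio. Define
$$M_\varphi(h,\chi):=\sum_x\varphi(x+h)\overline{\varphi(x-h)}\chi(x),\qquad W(u,\chi):=q^{-1/2}\sum_{z\ne0,1}\chi\Big(\frac{1-z}z\Big)e(uz).$$
If $z=y/(x+y)$, then $x/y=(1-z)/z$. Expanding the phase in multiplicative characters therefore gives
$$Q_t=O(1)+\frac{q^{1/2}}{q-1}\sum_{h\ne0}\sum_\chi W(h/t,\chi)\overline{M_\varphi(h,\chi)}M_\psi(h,\chi).$$
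Only $W$ depends on $t$. With $W_T(h,\chi):=|T|^{-1}\sum_{t\in T}W(h/t,\chi)$, we obtain
\begin{equation}\label{eq:diag}
N(\varphi,\psi)^2\lesssim1+q^{-1/2}\sum_{h\ne0}\sum_\chi|W_T(h,\chi)||M_\varphi(h,\chi)||M_\psi(h,\chi)|.
\end{equation}
For $u\neq0$ we have $|W(u,\chi)|\le2$ by Weil's bound, and $|W(u,\chi_0)|\le2q^{-1/2}$. By orthogonality, $\sum_{h,\chi}|M_\varphi(h,\chi)|^2\le q$. Thus $N^2\lesssim q^{1/2}$, which settles the case $\eps=0$.

For $\eps>0$ we show that $W_T$ is large on not many more than $q$ pairs $(h,\chi)$, and that $M_\varphi$ cannot concentrate on so few pairs. This takes four propositions, whose proofs are postponed.

\begin{proposition}\label{prop:moment}
If $k\ge2$ is even and $|T|\ge q^{1/k}$, then $\sum_{h\ne0}\sum_\chi|W_T(h,\chi)|^{2k}\lesssim q$.
\end{proposition}

For $1\le m\le q$, call $\varphi$ \emph{$m$-flat} if $\|\varphi\|_{\ell^2}\le1$, if $|\varphi|^2\le1/m$ everywhere, and if its support has at most $2m$ elements. Any $\varphi$ with $\|\varphi\|_{\ell^2}\le1$ is a sum of $O(\log q)$ flat pieces. These are its restrictions to the sets $\{1/(2m)<|\varphi|^2\le1/m\}$, for $m<q$ a power of two, and a $q$-flat remainder.

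Let $E^+(B)$ and $E^\times(B)$ count the solutions in $B$ of $b_1+b_2=b_3+b_4$ and of $b_1b_2=b_3b_4$, respectively. For $D\subset F_q$ put
$$D_h:=\{x\ne0:\ x+h\in D,\ x-h\in D\},\qquad\Gamma(D):=\sum_hE^\times(D_h).$$

\begin{proposition}\label{prop:spread}
Let $\varphi$ be $m$-flat with support $D$. Let $L\ge1$, and let $\Omega$ be a set of at most $Lq$ pairs $(h,\chi)$ with $\chi\ne\chi_0$. Then $\nu_\varphi:=q^{-1}\sum_{\Omega}|M_\varphi|^2$ satisfies
$$\nu_\varphi^2\le L\,\frac{\Gamma(D)}{m^4}\qquad\text{and}\qquad\nu_\varphi^3\lesssim L^2\,\frac{q^{1/2}}m .$$
\end{proposition}

If $q=r^2$, a \emph{subfield line} is a set $\xi_0+\lambda F_r$ with $\lambda\ne0$. If $q$ is not a square, there are none.

\begin{proposition}\label{prop:energy}
Let $D\subset F_q$ with $|D|\le2m$.
\begin{enumerate}
\item If $q$ is prime, then $\Gamma(D)\lesssim m^4(m^{-1/2}+m/q)$.
\item Suppose that $q^{0.45}\le m\le q^{0.55}$ and that no subfield line contains more than $2mq^{-1/32}$ points of $D$. Then $\Gamma(D)\lesssim m^4q^{-c_0}$, where $c_0>0$ is absolute.
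\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:line}
Let $\ell$ be a subfield line and let $\|f_1\|_2=\|\psi\|_{\ell^2}=1$. For every $t\neq0$,
$$Q_t(\widehat f_11_\ell,\psi)\lesssim q^{3/8}+\|f_1\|_\infty^2.$$
\end{proposition}

We now deduce Theorem \ref{thm:bilinear}. Let $k$ be the even integer with $1/\eps\le k<1/\eps+2$. Given $0<\gamma<\frac12$, let $\Omega$ consist of the pairs with $h\ne0$, $\chi\ne\chi_0$ and $|W_T(h,\chi)|>q^{-\gamma}$. By Proposition \ref{prop:moment} we may take $L\lesssim q^{2k\gamma}$. Splitting \eqref{eq:diag} according to $\Omega$ gives
\begin{equation}\label{eq:split}
N(\varphi,\psi)^2\lesssim q^{1/2}\big(q^{-\gamma}+(\nu_\varphi\nu_\psi)^{1/2}\big).
\end{equation}
This holds for all $\varphi,\psi$ of norm at most $1$, with $\nu_\varphi,\nu_\psi\le1$ defined as in Proposition \ref{prop:spread}.

\smallskip
\emph{Prime fields.} Take $\gamma=1/(12k+10)$. We claim that $\nu_\varphi\lesssim q^{-\gamma}$ if $\varphi$ is $m$-flat with $m\ge q^{1/2-\gamma}$. If $m\le q^{1-(2k+2)\gamma}$, then Propositions \ref{prop:spread} and \ref{prop:energy}(1) give
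$$\nu_\varphi^2\lesssim q^{2k\gamma}\big(q^{-1/4+\gamma/2}+q^{-(2k+2)\gamma}\big)\lesssim q^{-2\gamma}.$$
For larger $m$, Proposition \ref{prop:spread} gives $\nu_\varphi^3\lesssim q^{(6k+2)\gamma-1/2}=q^{-3\gamma}$. This proves the claim.

It follows that $N^2\lesssim q^{1/2-\gamma}$ for every pair of flat functions: use \eqref{eq:young} if one of them has $m<q^{1/2-\gamma}$, and \eqref{eq:split} otherwise. Summing over the flat pieces gives $N(\varphi,\psi)\lesssim q^{1/4-\gamma/2}\log^2q$. Since $12k+10<29/\eps$, this is $\lesssim q^{1/4-\eps/60}$.

\smallskip
\emph{General fields.} We first remove the subfield lines that carry much of $\varphi$. Let $B=\{|\varphi|^2>q^{-1/4}\}$, so that $|B|\le q^{1/4}$. Call a subfield line $\ell$ \emph{heavy} if $\sum_{\ell\setminus B}|\varphi|^2\ge q^{-1/32}$. Two subfield lines share at most one point, so any $J$ heavy lines satisfy $1\ge Jq^{-1/32}-J^2q^{-1/4}$. This fails for $J=\lceil2q^{1/32}\rceil$, so there are $O(q^{1/32})$ heavy lines. Write
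$$\varphi=\sum_{\ell\text{ heavy}}\varphi1_\ell+\varphi'+\varphi'',$$
where $\varphi''$ is the part of $\varphi$ outside $B$ and outside the heavy lines. The correction $\varphi'$ lives on $B$ and on the intersections of heavy lines, and $\|\varphi'\|_{\ell^1}\lesssim|B|^{1/2}+q^{1/16}\lesssim q^{1/8}$. By \eqref{eq:young}, Proposition \ref{prop:line} and the hypothesis $\|f_1\|_\infty\le q^{1/8}$,
$$N(\varphi-\varphi'',\psi)\lesssim q^{1/32}q^{3/16}+q^{1/8}\lesssim q^{7/32}.$$

Now put $\theta=\min(c_0/3,1/100)$ and $\gamma=\theta/(2k)$, so that $L\lesssim q^\theta$. Consider an $m$-flat piece of $\varphi''$.
\begin{itemize}
\item If $m<q^{0.45}$, then $N^2\lesssim q^{0.45}$ by \eqref{eq:young}.
\item If $m>q^{0.55}$, the second bound of Proposition \ref{prop:spread} gives $\nu\lesssim q^{-\theta}$.
\item Otherwise $|\varphi''|^2>1/(2m)$ on the support of the piece, while $\sum_\ell|\varphi''|^2<q^{-1/32}$ on every subfield line. So Proposition \ref{prop:energy}(2) applies, and again $\nu\lesssim q^{-\theta}$.
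\end{itemize}
By \eqref{eq:split} and $\nu_\psi\le1$, every piece has $N^2\lesssim q^{1/2-\gamma}$. Since $k<2/\eps$, we conclude that $N(\varphi,\psi)\lesssim q^{7/32}+q^{1/4-\theta\eps/8}\log q$. This gives Theorem \ref{thm:bilinear} with $\kappa=\theta/9$, once the four propositions are proved.

\section{Proof of Proposition \ref{prop:moment}}\label{sec:moment}

We use $\overline{\mathbb Q}_2$-sheaves and fix an isomorphism $\overline{\mathbb Q}_2\cong\mathbb C$. The first step is a one-variable estimate. Call two pairs $(h,\chi)$ and $(h',\chi')$ \emph{equivalent} if $(h',\chi'^2)$ equals $(h,\chi^2)$ or $(-h,\chi^{-2})$. Each class has at most four members.

\begin{lemma}\label{lem:products}
Let $h_1,\dots,h_k\ne0$. Suppose that some $\chi_i$ is trivial, or that some $(h_i,\chi_i)$ is equivalent to no $(h_j,\chi_j)$ with $j\ne i$. Then
$$\Big|\sum_{u\ne0}\prod_{j=1}^kW(uh_j,\chi_j)\Big|\le2^kq^{1/2}.$$
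\end{lemma}

\begin{proof}
If some $\chi_i$ is trivial, the pointwise bounds for $W$ suffice. So assume that none is. For $\chi\neq\chi_0$ and $u\ne0$, the substitution $x_2=uz$, $y=x_1z$ gives
$$\sum_{x_1x_2=uy\ne0}e(x_1+x_2-y)\overline\chi(y)=\Big(\sum_x\overline\chi(x)e(x)\Big)q^{1/2}W(u,\chi).$$
The left side is a hypergeometric sum of type $(2,1)$ with characters $(\chi_0,\chi_0;\chi)$. By \cite[Theorem 8.4.2]{K}, $W(\cdot,\chi)$ is therefore the trace function of a lisse sheaf $\mathcal W_\chi$ on $\mathbb G_m$ of rank two. This sheaf is pure of weight zero and geometrically irreducible, and its local monodromy at $0$ is tame and is a single unipotent Jordan block. Up to a constant twist, $\mathcal W_\chi$ is also the Fourier transform of the Kummer sheaf of $\chi((1-z)/z)$. By stationary phase \cite[\S7.9]{K}, its local monodromy at $\infty$ is
$$\mathcal L_{\chi(u)}\oplus\big(\mathcal L_{\overline\chi(u)}\otimes\mathcal L_{e(u)}\big),$$
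the two summands coming from $z=0$ and $z=1$.

Let $\mathcal F_j$ be the pullback of $\mathcal W_{\chi_j}$ by $u\mapsto h_ju$. Its geometric monodromy group is irreducible, hence reductive, and contains a nontrivial unipotent element. So it contains $\mathrm{SL}_2$. Let $G$ be the geometric monodromy group of $\bigoplus_j\mathcal F_j$, and let $\mathfrak g$ be the derived algebra of its Lie algebra. Then $\mathfrak g\subset\mathfrak{sl}_2^{\,k}$ surjects onto each factor. Hence $\mathfrak g$ is semisimple, and each projection is an isomorphism on one simple ideal and zero on the others.

Suppose that the projections $i$ and $j$ use the same ideal. They are $G$-equivariant, so the sheaves of trace-zero endomorphisms of $\mathcal F_i$ and $\mathcal F_j$ are geometrically isomorphic. At $\infty$, the nontrivial characters in the first of these sheaves are $(\mathcal L_{e(h_iu)}\otimes\mathcal L_{\overline\chi_i^2(u)})^{\pm1}$. It follows that $(h_i,\chi_i)$ and $(h_j,\chi_j)$ are equivalent.

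By hypothesis, then, some simple ideal acts on $\mathcal F_i$ by the standard representation and acts trivially on all other $\mathcal F_j$. So $\bigotimes_j\mathcal F_j$ has no geometric coinvariants, and its $H^2_c$ vanishes. It has rank $2^k$, is tame at $0$, and has slopes at most $1$ at $\infty$. The Euler--Poincar\'e formula gives $\dim H^1_c\le2^k$. The trace formula and Deligne's theorem \cite[3.3.1]{D} finish the proof.
\end{proof}

For $\tau=(\tau_1,\dots,\tau_{2k})\in(F_q^\times)^{2k}$ put
$$\Phi_q(\tau):=\sum_{h\ne0}\sum_\chi\prod_{i=1}^kW(\tau_ih,\chi)\overline{W(\tau_{k+i}h,\chi)}.$$
This is essentially a point count. Let $V\subset(\mathbb A^1\setminus\{0,1\})^{2k}$ be defined by $\prod_{i\le k}\frac{1-z_i}{z_i}=\prod_{i>k}\frac{1-z_i}{z_i}$. Let $V_\tau$ be its section by the hyperplane $\sum_{i\le k}\tau_iz_i=\sum_{i>k}\tau_iz_i$. Summing over $\chi$ and $h$ gives
\begin{equation}\label{eq:count}
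\Phi_q(\tau)=(q-1)q^{-k}P_q(\tau),\qquad P_q(\tau):=q|V_\tau(F_q)|-|V(F_q)|.
\end{equation}
In particular $\Phi_q$ is real. Since $k$ is even,
\begin{equation}\label{eq:kth}
\sum_\tau|\Phi_q(\tau)|^k=\sum_{(h_1,\chi_1),\dots,(h_k,\chi_k)}\Big|\sum_{u\ne0}\prod_{j=1}^kW(uh_j,\chi_j)\Big|^{2k}\lesssim q^{3k}.
\end{equation}
Indeed, there are at most $q^{2k}$ tuples, and those covered by Lemma \ref{lem:products} contribute $O(q^k)$ each. In any other tuple each class that occurs does so at least twice. There are $O(q^k)$ such tuples, and they contribute $O(q^{2k})$ each.

The bound \eqref{eq:kth} holds over every finite field of odd order, and this turns it into a pointwise bound.

\begin{lemma}\label{lem:strata}
The scheme $\mathbb G_m^{2k}$ over $\mathbb Z[1/2]$ has a finite partition into locally closed subschemes $Y_j$, depending only on $k$, with the following properties. The nonempty fibres of $Y_j$ all have the same dimension $d_j$, and
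$$|\Phi_q(\tau)|\lesssim q^{3-d_j/k}\qquad\text{for all odd $q$ and all }\tau\in Y_j(F_q).$$
\end{lemma}

\begin{proof}
The family $V_\tau$ and the constant family $V$ are defined over $\mathbb Z[1/2]$. Their compactly supported cohomology sheaves are constructible, and only finitely many are nonzero. By generic smoothness and noetherian induction, we can choose the partition so that these sheaves are lisse on each $Y_j$, and so that the nonempty fibres of $Y_j$ are smooth of pure dimension $d_j$.

Fix $q$ and $j$, and write $d=d_j$. Let $Z$ be a connected component of $Y_j\otimes F_q$ that has an $F_q$-point. Then $Z$ is geometrically irreducible. By the trace formula, over every extension $F_Q$ with $Q=q^n$, the function $P_Q$ on $Z(F_Q)$ is the trace function of one virtual lisse sheaf $\sum_in_i\mathcal G_i$. After cancellation, the $\mathcal G_i$ are irreducible and pairwise non-isomorphic, the $n_i$ are nonzero integers, and $\sum_i|n_i|\operatorname{rank}\mathcal G_i\lesssim1$. Each $\mathcal G_i$ is pure of integer weight by \cite[3.3.1 and 3.4.1]{D}. If the sum is empty, then $P_q=0$ on $Z(F_q)$. Otherwise let $w$ be the largest weight, so that
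\begin{equation}\label{eq:weight}
|P_q(\tau)|\lesssim q^{w/2}\qquad(\tau\in Z(F_q)).
\end{equation}

We bound $w$ by letting $n\to\infty$. In this paragraph constants may depend on $Z$. The trace formula and Deligne's theorem give
$$\sum_{\tau\in Z(F_Q)}P_Q(\tau)^2=Q^{d+w}\big(a_n+O(Q^{-1/2})\big),\qquad a_n=\sum_{i,i'}n_in_{i'}\sum_\beta\beta^n .$$
Here $i,i'$ run over the constituents of weight $w$, and $\beta$ runs over the Frobenius eigenvalues on the geometric coinvariants of $\mathcal G_i\otimes\mathcal G_{i'}^\vee$. All $\beta$ have modulus one. The value $\beta=1$ occurs exactly when there is a nonzero homomorphism $\mathcal G_i\to\mathcal G_{i'}$, that is, when $i=i'$. So the Ces\`aro mean of $a_n$ is at least $1$. By H\"older's inequality,
$$\sum_{\tau\in Z(F_Q)}|P_Q(\tau)|^k\gtrsim Q^{d+kw/2}$$
for infinitely many $n$. By \eqref{eq:count} and \eqref{eq:kth}, the left side is $O(Q^{k(k-1)+3k})$. Therefore $w/2\le k+2-d/k$.

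Inserting this into \eqref{eq:weight} and \eqref{eq:count} proves the lemma.
\end{proof}

To finish, let $S=\{1/t:t\in T\}$. The fibres of $Y_j$ have degree bounded in terms of $k$. By the Schwartz--Zippel bound for varieties, $Y_j$ contains $O(|S|^{d_j})$ points of $S^{2k}$. Since $|S|\ge q^{1/k}$ and $d_j\le2k$,
$$|T|^{2k}\sum_{h\ne0}\sum_\chi|W_T(h,\chi)|^{2k}=\sum_{\tau\in S^{2k}}\Phi_q(\tau)\lesssim q^3\sum_j\big(|S|q^{-1/k}\big)^{d_j}\lesssim q|T|^{2k}.$$
This proves Proposition \ref{prop:moment}.\qed

\section{Proofs of Propositions \ref{prop:spread}, \ref{prop:energy} and \ref{prop:line}}

Twice below we use the following bound for the operator norm of a matrix:
\begin{equation}\label{eq:box}
\|R\|^4\le\sum_{u,u',v,v'}R(u,v)\overline{R(u',v)}R(u',v')\overline{R(u,v')}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Write $\nu=\nu_\varphi$. Orthogonality gives
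$$\sum_\chi|M_\varphi(h,\chi)|^2\le\frac qm,\qquad\sum_\chi|M_\varphi(h,\chi)|^4\le\frac q{m^4}E^\times(D_h).$$
By Cauchy--Schwarz, $(q\nu)^2\le Lq\cdot q\,\Gamma(D)/m^4$. This is the first bound.

For the second, define a matrix $R$ and a sequence $b$ by
$$R(x+h,x-h)=\sum_{\chi:(h,\chi)\in\Omega}\overline{M_\varphi(h,\chi)}\chi(x),\qquad b_h=\sum_{\chi:(h,\chi)\in\Omega}|M_\varphi(h,\chi)|.$$
Then $q\nu=\sum_{u,v}R(u,v)\varphi(u)\overline{\varphi(v)}\le\|R\|$. Orthogonality and Cauchy--Schwarz give
$$\sum_{u,v}|R(u,v)|^2\le q^2\nu,\qquad\|b\|_{\ell^1}^2\le Lq^2\nu,\qquad\|b\|_{\ell^2}^2\le\frac{Lq^2}m.$$
Each row and column of $R$ has $\ell^2$ norm at most $\|b\|_{\ell^2}$. So the terms of \eqref{eq:box} with $u=u'$ or $v=v'$ contribute $O(Lq^4\nu/m)$.

In the other terms write $u=x+h$, $v=x-h$, $u'=u+2s$ and $v'=v+2s'$, with $s,s'\ne0$. After expanding $R$, the sum in $x$ takes the form
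$$\sum_x\chi_1(x)\overline{\chi_2(x+s)}\chi_3(x+s+s')\overline{\chi_4(x+s')}$$
with four nontrivial characters. The equalities $s=s'$ and $s=-s'$ cannot both hold, so one of the four shifts differs from all the others. By Weil's bound \cite[Theorem 5.41]{LN}, the sum is $O(q^{1/2})$. These terms therefore contribute
$$\lesssim q^{1/2}\sum_{h,s,s'}b_hb_{h+s}b_{h+s-s'}b_{h-s'}\le q^{1/2}\|b\|_{\ell^1}^2\|b\|_{\ell^2}^2\le\frac{L^2q^{9/2}\nu}m.$$
Altogether $(q\nu)^4\lesssim L^2q^{9/2}\nu/m$, as required.
\end{proof}

We quote three results for the next proof. The first is Lewko's incidence theorem \cite{LST}: $a$ points and $b$ lines in $F_p^2$ have $O((ab)^{2/3}+a+b+ab/p)$ incidences. If $D\subset F_p$ has $n$ elements, then no line contains more than $n$ points of $D\times D$, and the theorem gives
\begin{equation}\label{eq:rich}
\#\{\text{lines with at least $s$ points of }D\times D\}\lesssim\frac{n^4}{s^3}\qquad\text{for }s\ge C\Big(1+\frac{n^2}p\Big).
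\end{equation}
In the other two, $K\ge2$ and $C_0$ is absolute. The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV} concerns a set of size at most $2m$ in an abelian group. If its energy is at least $m^3/K$, it has a subset $B$ with $|B|\ge K^{-C_0}m$ and $|B+B|\le K^{C_0}m$. The sum-product theorem (\cite{BKT}, \cite[Theorem 2.55]{TV}) concerns $B\subset F_q$ with $|B+B|,|BB|\le K|B|$. It gives a subfield $G$ with $|G|\le K^{C_0}|B|$ and an element $\lambda\neq0$ with $|B\setminus\lambda G|\le K^{C_0}$.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
(1) For $\rho\ne0$ let $n(h,\rho)$ count the $x\in D_h$ with $\rho x\in D_h$. Then $\Gamma(D)=\sum n(h,\rho)^2$, and $\sum n(h,\rho)=\sum_h|D_h|^2\lesssim m^3$. The terms with $\rho=1$ contribute $O(m^3)$ to $\Gamma(D)$. For $\rho\ne1$, the number $n(h,\rho)$ is at most the number of points of $D\times D$ on the line of slope $\rho$ through $(h,h)$, and these lines are distinct. Put $\Delta=C'(m^{1/2}+m^2/q)$ with $C'$ large. Summing \eqref{eq:rich} over dyadic $s\ge\Delta$ gives
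$$\Gamma(D)\lesssim\Delta m^3+m^4/\Delta\lesssim m^{7/2}+m^5/q.$$

(2) Let $K=q^{2c_0}$ and $K'=K^{6C_0+1}$, where $c_0$ is small. Repeated use of the Balog--Szemer\'edi--Gowers theorem partitions $D$ into sets $D^0,D^1,\dots,D^J$ with
$$J\le2K^{C_0},\qquad E^+(D^0)\le m^3/K,\qquad|D^j+D^j|\le K^{C_0}m\quad(j\ge1).$$

We claim that $E^\times((D^j-h)\setminus\{0\})\le m^3/K'$ for all $j\ge1$ and all $h$. If not, the same theorem in $F_q^\times$ gives $B\subset D^j-h$ with $|B|\ge mK^{-O(1)}$ and $|B+B|,|BB|\le K^{O(1)}|B|$. If $c_0$ is small enough, the sum-product theorem then gives a subfield $G$ with $|G|\le mq^{1/100}$ and $|B\cap\lambda G|\ge mq^{-1/100}$. The range of $m$ forces $|G|=q^{1/2}$. But then the subfield line $h+\lambda G$ contains too many points of $D$. This proves the claim.

Partition $D_h$ into the sets $D_h^j=D_h\cap(D^j-h)$. For $j=0$, Cauchy--Schwarz gives
$$\sum_hE^\times(D_h^0)\le2m\sum_h|D_h^0|^2\le2m\big(E^+(D^0)E^+(D)\big)^{1/2}\lesssim m^4K^{-1/2}.$$
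For $j\ge1$, the claim and the trivial bound $|D_h^j|^3$ give $E^\times(D_h^j)\le|D_h^j|(m^3/K')^{2/3}$. Hence $\sum_hE^\times(D^j_h)\lesssim m^4K'^{-2/3}$. Finally, $\Gamma(D)^{1/4}$ is a multiple of the $\ell^4$ norm of $(h,\chi)\mapsto\sum_{x\in D_h}\chi(x)$. The triangle inequality gives
$$\Gamma(D)\lesssim m^4\big(K^{-1/2}+J^4K'^{-2/3}\big)\lesssim m^4q^{-c_0}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Let $q=r^2$, $\ell=\xi_0+\lambda F_r$ and $\varphi=\widehat f_11_\ell$. The restrictions of $\psi$ to different cosets of $\lambda F_r$ contribute to different values of $n$ in $Q_t$. By homogeneity we may therefore assume that $\psi$ is supported on a single coset $\eta_0+\lambda F_r$.

Write $\eta=\eta_0+\lambda s$ and $n=\xi_0+\eta_0+\lambda u$ with $s,u\in F_r$. Let $e_r$ be the standard additive character of $F_r$, and let $\Tr$ be the trace to $F_r$. Up to a factor independent of $s$, the phase $e(\eta^2/4tn)$ equals $e_r(a(u)s^2+b(u)s)$, where
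$$a(u)=\Tr\frac{\lambda^2}{4tn},\qquad b(u)=\Tr\frac{\lambda\eta_0}{2tn}.$$
Both are rational functions of $u$ of degree at most two that vanish at $\infty$.

Suppose that both are identically zero. The function with Fourier transform $\varphi$ is an average of translates of $f_1$ with unimodular weights, so it is bounded by $\|f_1\|_\infty$. Hence $Q_t\le\|\varphi*\psi\|_{\ell^2}^2\le\|f_1\|_\infty^2$.

Otherwise put $g=a$ if $a\not\equiv0$, and $g=b$ if $a\equiv0$. By duality, $Q_t\le\|R\|^2$ for a matrix
$$R(x,s)=\omega(x+s)\,e_r\big(a(x+s)s^2+b(x+s)s\big)\qquad(x,s\in F_r),$$
where $\|\omega\|_{\ell^2}=1$ and $\omega(u)=0$ if $n=0$. In \eqref{eq:box}, the four arguments of $\omega$ satisfy $u_1+u_3=u_2+u_4$. Once they are fixed, what remains is a complete sum in $s$ with a phase of degree at most two. It is at most $r^{1/2}$ unless $g(u_1)+g(u_3)=g(u_2)+g(u_4)$. So the quadruples for which this equation fails contribute at most $r^{1/2}\|\omega\|_{\ell^1}^2\le r^{3/2}$.

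For the other quadruples, fix $w=u_1+u_3$. The rational function $g(u)+g(w-u)$ has a pole, and is thus at most four-to-one, unless $w$ is a sum of two poles of $g$. This excludes at most three values of $w$. By Cauchy--Schwarz, the sum of $\prod_i|\omega(u_i)|$ over these quadruples is at most $4+3$, so they contribute $O(r)$. Thus $Q_t\lesssim r^{3/4}=q^{3/8}$.
\end{proof}

\section{Proof of Theorem \ref{thm:almost}}\label{sec:almost}

Put $n=|A|$. We may assume that $n\ge q^{1/2}$, since otherwise both bounds are trivial. For $t\ne0$ let $N_t$ count the triples $(a,b,c)\in A^3$ with $b\ne a$ and $c-a=t(b-a)^2$. The mean of $N_t$ is $\overline N=n(n-1)^2/(q-1)$. Define
$$S_\chi(a)=\sum_{b\in A}\chi(b-a),\qquad H(\chi)=\sum_{a\in A}|S_\chi(a)|^2.$$
Then $H(\chi_0)=n(n-1)^2$ and $\sum_\chi H(\chi)\le qn^2$. Extending the sum over $a$ to $F_q$ shows that $H(\chi)\le qn$ for $\chi\ne\chi_0$.

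We have $\sum_tN_t\chi(t)=\sum_{a\in A}S_\chi(a)\overline{S_{\chi^2}(a)}$. Parseval's identity and Cauchy--Schwarz give
\begin{equation}\label{eq:variance}
|\mathcal E(A)|\,\overline N^2\le\sum_t|N_t-\overline N|^2\le\frac1{q-1}\sum_{\chi\ne\chi_0}H(\chi)H(\chi^2)\lesssim n^4+\Sigma,
\end{equation}
where $\Sigma=(q-1)^{-1}\sum_{\chi\ne\chi_0}H(\chi)^2$ and the term $n^4$ accounts for the quadratic character. The bounds on $H$ give $\Sigma\lesssim qn^3$. Hence $|\mathcal E(A)|\lesssim q^3/n^3$, which is the first assertion.

Now let $q=p$. Let $\ell$ run over the $p(p-1)$ lines in $F_p^2$ that are neither horizontal nor vertical, and let $i(\ell)=|\ell\cap(A\times A)|$. By orthogonality, $(p-1)^{-1}\sum_\chi H(\chi)^2$ counts the solutions in $A$ of $\frac{c-a}{b-a}=\frac{c'-a'}{b'-a'}\ne0$. At most $n^4$ of them have ratio $1$, and the others are triples of points on some $\ell$. Subtracting the term $\chi=\chi_0$ gives
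$$\Sigma\le\sum_\ell i(\ell)^3-\frac{n^6}p+O(n^4).$$
The mean of $i(\ell)$ is $\mu=n^2/p\ge1$. Counting pairs of points gives $\sum_\ell(i(\ell)-\mu)^2=n^2(p-n)^2/p\le pn^2$. Expanding the cube about $\mu$, we find
$$\Sigma\le\sum_\ell(i(\ell)-\mu)^3+O(n^4).$$
The lines with $i(\ell)\le2C\mu$ contribute $O(\mu pn^2)=O(n^4)$. The others fall into $O(\log(2p/n))$ dyadic ranges, and each range contributes $O(n^4)$ by \eqref{eq:rich}. So $\Sigma\lesssim n^4\log(2p/n)$, and \eqref{eq:variance} gives the second assertion.\qed

\section{Lower bounds and examples}\label{sec:examples}

We first check that the exponents $\frac12$ and $\frac23$ for almost all dilates are optimal. Let $A=\{1,\dots,n\}\subset F_p$. If $t\notin\mathcal E(A)$, then $t=z/y^2$ for integers $0<|z|,y<n$. There are fewer than $2n^2$ such $t$. So almost every dilate is free of quadratic progressions when $n=o(p^{1/2})$.

For general fields we use the planes of \cite[Theorem 5.1]{L}. Let $q=r^3$, let $\Tr$ be the trace to $F_r$, and let $A=\ker\Tr$, so that $|A|=q^{2/3}$. Then $t\in\mathcal E(A)$ exactly when the binary form $\Tr(ty^2)$ on $A$ is anisotropic. Products of two elements of $A$ span $F_q$, since $A$ has a basis $y_0,y_0\beta$ with $\beta$ of degree three. Hence every binary form on $A$ arises from exactly one $t\in F_q$. Counting anisotropic forms gives $|\mathcal E(A)|=r(r-1)^2/2=(\frac12-o(1))q$.

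Next, Theorem \ref{thm:bilinear} needs some restriction on the functions when $q=r^2$. For $f=1_{F_r}$ and $t\in F_r^\times$ we have $\mathcal B_t(f,f)=r^{-1}f$. So $\|\mathcal B_t(f,f)-\E[f]^2\|_2$ is comparable to $q^{-1/4}\|f\|_2^2$ for all $r-1$ of these values of $t$.

Finally, we record an obstruction to reaching $\frac23$ for a single dilate. No argument that applies equally to three different sets can go below $\frac34$ in all fields.

\begin{theorem}
If $q=r^4$, there are sets $A_1,A_2,A_3\subset F_q$, each of size at least $\frac13q^{3/4}$, such that $A_1\times A_2\times A_3$ contains no triple $(x,x+y,x+y^2)$.
\end{theorem}

\begin{proof}
Let $\Tr$ be the trace to $F_r$. Frobenius permutes the four embeddings of $F_q$ over $F_r$ by an odd permutation, so the form $\Tr(y^2)$ has non-square discriminant. It is therefore the orthogonal sum of a hyperbolic plane and an anisotropic plane. Choose $u\ne0$ with $\Tr(u^2)=0$, and let $U=\{y:\Tr(u^2y)=0\}$.

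For the isometric form $\Tr(u^2y^2)$, the vector $1$ is isotropic and $U$ is its orthogonal complement. So the form induced on $U/F_r$ is anisotropic. In other words, $y,y^2\in U$ forces $y\in F_r$.

Divide the $r^2$ cosets of $F_r$ in $U$ as evenly as possible between $A_1$ and $A_2$, and put $A_3=U$. If $x$, $x+y$ and $x+y^2$ all lie in $U$, then $x$ and $x+y$ lie in the same coset. Hence we cannot have both $x\in A_1$ and $x+y\in A_2$.
\end{proof}

\end{document}
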